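\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cC}{{\cal C}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{\tfrac12}

\begin{document}
\parskip=5pt

\begin{center}
{\Large\bf The $\mathbf{AdS_5\times S^5}$ D-Branes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
\begin{quotation}
Schwarz has written the $AdS_5\times S^5$ superstring action with explicit dependence on all
32 Grassmann coordinates and manifest $PSU(2,2|4)$ symmetry. We extend this construction from
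the string to the D$p$-branes with $p=1,3,5,7,9$. Their Wess--Zumino terms are obtained in
closed form, without gauge fixing or auxiliary integrations. For $p=1,5,9$ the Lagrangians are
exactly invariant. For $p=3,7$ we show that no invariant Wess--Zumino form exists, and we give
the noninvariant part explicitly.
\end{quotation}

\section{Introduction}

Branes in $AdS_5\times S^5$ describe many objects of ${\cal N}=4$ super Yang--Mills theory,
including Coulomb-branch vacua, baryon vertices, defects, and flavors. The general structure of
a supersymmetric D-brane action is well understood \cite{APS,Ced,BT}. It is the sum of a
Dirac--Born--Infeld term and a Wess--Zumino (WZ) term, and kappa symmetry fixes the exterior
derivative of the latter. To obtain the WZ term itself, one needs a potential for the closed
superspace form $F\wedge e^B$. Here $B$ is the NS-NS two-form and $F$ is the sum of the
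Ramond--Ramond (RR) field strengths.

For the fundamental string the corresponding problem is solved. Its action was found by Metsaev
and Tseytlin \cite{MT1}, and its WZ term is the integral of an invariant two-form
\cite{BBHZZ,RS}. Schwarz \cite{S15,S20} expressed the action through $4\times4$ matrices, so
that the Grassmann dependence is explicit and the $PSU(2,2|4)$ symmetry is manifest. His
motivation in \cite{S15} was to do the same for the D3-brane, which he left for later work.

Less is known for $p>1$. The D3-brane action of \cite{MT3} and the D5-brane action of
\cite{Dawson} contain an integral over an extra dimension, or over a parameter that rescales the
fermions. The latter paper evaluates it in a kappa gauge. Sakaguchi and Yoshida \cite{SY}
characterized the closed $(p+2)$-forms for general $p$. The work closest to ours is that of
Hatsuda and Kamimura \cite{HK}. They gave the invariant D-string term, observed that the
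D3-brane has no invariant potential, and constructed a potential order by order in the inverse
radius.

This paper gives the WZ terms of all five D-branes in closed form. The main result is the identity
\be\label{main}
F\wedge e^{B}=dC+\cG\wedge\sum_{m\ge0}\frac{Q^m}{4^m\,m!\,(m+1)!}\,.
\ee
The forms $C=C_2+C_4+\dots$ are manifestly invariant, and they are all given by one finite sum,
eq.~(\ref{C}). The four-form $Q$ and the five-form $\cG$ are closed and invariant. We also find
an explicit potential for $\cG$, eq.~(\ref{C4}). These formulas yield the actions
(\ref{action}), whose kappa symmetry we verify. The case $p=1$ reproduces the action of
\cite{S20}. Finally, we prove that an invariant WZ form exists if and only if $p=1,5,9$. The
obstruction for the D7-brane, $\frac18 Q\wedge\cG$, vanishes in the bosonic truncation.

Several of our tools are borrowed. The fermions are treated as a spinor of the
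twelve-dimensional embedding space, as in \cite{Mikh}, and $Q$ is the quartic invariant of such
a spinor \cite{Igusa}. Spinor bilinears are converted to forms by the Clifford map, as in
\cite{Tom}. Our differential is that of equivariant cohomology. Its relation to superforms is
discussed in \cite{GKRT}, and equivariantly closed extensions of the type II Page fluxes are
constructed in \cite{CLS}. The problem solved here is to integrate such closed forms.

\subsection{The bosonic truncation}

A six-vector can be written as an antisymmetric $4\times4$ matrix $U$. We define
\be
\bar U_{ij}=\half\varepsilon_{ijkl}U^{kl},\qquad U\cdot U'=\tfrac14\tr(\bar UU'),
\ee
so that $U\bar U'+U'\bar U=2\,(U\cdot U')\,I$. A point of $S^5$ is such a matrix $Z$, and a
point of $AdS_5$ is such a matrix $Y$, with
\be
\bar Z=Z^\dagger,\qquad \bar Y=Y^\dagger,\qquad Z\cdot Z=Y\cdot Y=1 .
\ee
As in \cite{S15}, the $SU(2,2)$ metric is implicit in adjoints. The radius is set to one, and
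the metric is $dZ\cdot dZ-dY\cdot dY$.

Without fermions the only RR field is $F_5=4\vol(S^5)+4\vol(AdS_5)$. Locally its two terms are
$dc(Z)$ and $d\tilde c(Y)$, where $c$ and $\tilde c$ are analytic. In polar and Poincar\'e
coordinates, suitably oriented, one can take
\be\label{cbos}
c=\big(\tfrac32\varphi-\sin2\varphi+\tfrac18\sin4\varphi\big)\vol(S^4),\qquad
\tilde c=\varrho^4\,d^4x .
\ee
The D3-brane couples to $c+\tilde c$. The D5-brane coupling can be written as $A\wedge F_5$,
where $A$ is the world-volume gauge field \cite{Witten}. This form is invariant under the
isometries, and it changes by a total derivative under gauge transformations of $A$.

\section{Matrices and supergeometry}

We begin by recalling the necessary facts from Sects.~3.2--3.4 of \cite{S15}. Wedge symbols are
omitted from now on. The Grassmann coordinates form a complex $4\times4$ matrix $\theta$. Let
$f=(I+i\theta\theta^\dagger)^{1/2}$, $\tilde f=(I+i\theta^\dagger\theta)^{1/2}$, and
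$\zeta=e^{-i\pi/4}$. The fermionic one-forms are
\be\label{psi}
\psi=\zeta f^{-1}d\theta\,\tilde f^{-1},\qquad
\chi=-\zeta\tilde f^{-1}d\theta^\dagger f^{-1}=i\psi^\dagger .
\ee
In the notation of \cite{S15,S20}, $\psi=\zeta\Psi$. The $SU(4)$ and $SU(2,2)$ connections are
\be\label{K}
K=\big[f^{-1}df-if^{-1}d\theta\,\theta^\dagger f^{-1}\big]_0,\qquad
\tilde K=\big[\tilde f\,d\tilde f^{-1}+i\tilde f^{-1}\theta^\dagger d\theta\,\tilde f^{-1}\big]_0,
\ee
where $[\ ]_0$ denotes the traceless part. They obey the structure equations
\be\label{MC}
R\equiv dK+K^2=[\psi\chi]_0,\qquad \tilde R\equiv d\tilde K+\tilde K^2=[\chi\psi]_0,\qquad
D\psi=D\chi=0 .
\ee
The bosonic one-forms are $DZ=dZ+KZ+ZK^T$ and $DY=dY+\tilde KY+Y\tilde K^T$. Supersymmetry acts
on $\psi,\chi,Z,Y,DZ,DY$ as a local $SU(4)\times SU(2,2)$ rotation. Any singlet made from them
is therefore invariant under $PSU(2,2|4)$.

Let $U$ and $W$ be six-vectors of $SU(4)$ and $SU(2,2)$, respectively. We define
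\be
\dot U=RU+UR^T,\qquad \dot W=\tilde RW+W\tilde R^T,
\ee
\be
MW=\psi W\psi^T-\overline{\chi^T\bar W\chi},\qquad
M^TU=\overline{\psi^T\bar U\psi}-\chi U\chi^T ,
\ee
so that $D^2Z=\dot Z$, $D^2Y=\dot Y$, and $U\cdot MW=M^TU\cdot W$. The induced metric, the
two-form, and its field strength are
\be\label{GB}
G_{\alpha\beta}=D_\alpha Z\cdot D_\beta Z-D_\alpha Y\cdot D_\beta Y,\qquad B=Z\cdot MY,
\ee
\be
H=dB=MY\cdot DZ+M^TZ\cdot DY .
\ee
In the notation of \cite{S20}, $B=\frac14{\rm str}(J_2\wedge J_3)$, and the string action is
$-\frac{\sqrt\lambda}{2\pi}\int(\sqrt{-G}\,d^2\sigma+B)$.

The 32 entries of $\psi$ and $\chi$ are Grassmann-odd one-forms, so they commute with each other
and generate a free polynomial algebra. A singlet contains an even number of them, and we always
understand these factors to stand to the left of $DZ$ and $DY$. With this convention they can be
handled as ordinary numbers. Let $\iota_U$ be the antiderivation that replaces $DZ$ by $U$, and
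let $\iota_W$ replace $DY$ by $W$. On singlets, (\ref{MC}) gives
\be\label{d}
d=d_0+\iota_{\dot Z}+\iota_{\dot Y},
\ee
where $d_0$ sends $Z\to DZ$ and $Y\to DY$ at fixed $\psi,\chi$.

It is convenient to leave $Z$ and $Y$ unconstrained in intermediate steps. The symbol $\approx$
means equality after imposing $Z\cdot Z=Y\cdot Y=1$ and $Z\cdot DZ=Y\cdot DY=0$. Contractions
are always performed before the constraints are imposed. Equation (\ref{d}) implies
\be\label{cartan}
\{d,\iota_Z\}=n_Z,\qquad \{d,\iota_Y\}=n_Y,
\ee
where $n_Z$ counts the factors of $Z$ and $DZ$, and $n_Y$ counts those of $Y$ and $DY$.

We now introduce the quantities that are not needed for the string. With $r=\tr(\psi\chi)$, let
\be\label{Q}
Q=\det\psi+\det\chi+\half\tr(\psi\chi\psi\chi)-\tfrac14r^2 ,
\ee
\be
\chi'=\chi\psi\chi-\half r\chi+\adj\psi,\qquad
\psi'=-\psi\chi\psi+\half r\psi-\adj\chi ,
\ee
where $\adj$ denotes the adjugate matrix. The invariant four-form $Q$ is closed by (\ref{d}).
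We assemble these objects into ordinary $8\times8$ matrices,
\be
s=\begin{pmatrix}\psi&0\\0&\chi^T\end{pmatrix},\quad
s'=\begin{pmatrix}\psi'&0\\0&\chi'^T\end{pmatrix},\quad
\g(U)=\begin{pmatrix}0&U\\\bar U&0\end{pmatrix},\quad
\g_7=\begin{pmatrix}I&0\\0&-I\end{pmatrix},
\ee
and set $s''=Qs$. The construction rests on two identities, valid for both $a=s$ and $a=s'$:
\be\label{key}
\g(\dot U)\,a+a\,\g(M^TU)=\g(U)\,a',\qquad
\g(MW)\,a-a\,\g(\dot W)=a'\,\g(W).
\ee

To prove them, note that they are polynomial and covariant under
$SL(4,\mathbb C)\times SL(4,\mathbb C)$. This group brings a generic pair $\psi,\chi$ to
diagonal form, with entries $\psi_i,\chi_i$. Put $x_i=\psi_i\chi_i$. By linearity and
permutation symmetry we may assume that $U$ and $W$ have only 12 and 21 entries. The dot, $M$,
and $M^T$ then act as multiplication by
\be
h=\half(x_1+x_2-x_3-x_4),\qquad \mu=\psi_1\psi_2-\chi_3\chi_4,\qquad
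\nu=\psi_3\psi_4-\chi_1\chi_2 .
\ee
For $a=s$ the content of (\ref{key}) is
\be
\begin{pmatrix}\chi_2'&\psi_4'\\ \psi_1'&\chi_3'\end{pmatrix}
=\begin{pmatrix}h&\nu\\ \mu&-h\end{pmatrix}
\begin{pmatrix}\chi_2&\psi_4\\ \psi_1&\chi_3\end{pmatrix},
\ee
together with its images under $1\leftrightarrow2$ and $3\leftrightarrow4$. This agrees with
$\chi_i'=(x_i-\frac r2)\chi_i+\prod_{j\ne i}\psi_j$ and
$\psi_i'=-(x_i-\frac r2)\psi_i-\prod_{j\ne i}\chi_j$. The traceless matrix on the right squares
to
\be
h^2+\mu\nu=\det\psi+\det\chi+\half\sum_i x_i^2-\tfrac14r^2=Q,
\ee
which proves the case $a=s'$.

\section{The Ramond--Ramond potentials}

\subsection{Field strengths}

We abbreviate
\be
z=\g(Z),\qquad y=\g(Y),\qquad \xi=\g(DZ),\qquad \eta=\g(DY).
\ee
Let $a^\tau=Pa^TP$, where $P=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. Then
$\g(U)^\tau=-\g(U)$ and $\g_7^\tau=-\g_7$. For block-diagonal matrices $a$ and $b$ that
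transform like $s$, the form
\be\label{Phi}
\Phi(a,b)=\frac1{4i}\tr\big(a^\tau e^{\xi}\,b\,e^{\eta}\big)=\sum_{k,l=0}^6\Phi_{kl}(a,b)
\ee
is a singlet. Here $\Phi_{kl}$ is the term containing $\xi^k$ and $\eta^l$, and it vanishes
unless $k+l$ is even. The operation $\tau$ multiplies an antisymmetrized product of $k$ gamma
matrices by $(-1)^{k(k+1)/2}$. Hence
\be\label{sym}
\Phi_{kl}(b,a)=(-1)^{(k-l)/2}\,\Phi_{kl}(a,b).
\ee

We shall need the sequence of forms
\be\label{seq}
\begin{aligned}
\Phi^{(-1)}&=\frac{1}{8i\cdot6!}\tr\g_7(\xi^6+\eta^6),&
\Phi^{(0)}&=\Phi(s,s),\\
\Phi^{(1)}&=\half\big[\Phi(s',s)-\Phi(s,s')\big],\quad&
\Phi^{(2)}&=\half\big[Q\,\Phi(s,s)-\Phi(s',s')\big],
\end{aligned}
\ee
continued by $\Phi^{(j+2)}=Q\,\Phi^{(j)}$ for $j\ge1$. By (\ref{sym}), $\Phi^{(j)}_{kl}$
vanishes unless $k-l\equiv2j$ mod 4. Complex conjugation, followed by the exchange of the two
blocks, acts as $\g\to-\g$, $\g_7\to-\g_7$, $s\to-is$, $s'\to-is'$. So all of these forms are
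real.

With $\iota_v=\iota_Z-\iota_Y$, we define
\be\label{F}
F=F_3+F_5+\dots+F_{11}=\iota_v\big(\Phi^{(0)}+4\Phi^{(-1)}\big).
\ee
The product of six orthonormal gamma matrices is $\pm i\g_7$. The second term in (\ref{F})
therefore reduces at $\theta=0$ to the five-form of Sect.~1.1, and we use this to fix the
orientations. Section 4 will confirm that $F$ is the field strength required by kappa symmetry.

Let us compute the derivatives of the forms (\ref{seq}). The Clifford algebra gives
\be\label{cliff}
\g(U)\,e^{\xi}=(\iota_U+U\cdot DZ)\,e^\xi,\qquad
e^{-\xi}\,\g(U)=(\iota_U-U\cdot DZ)\,e^\xi,
\ee
and likewise for $\eta$. For a pair $X=(U,W)$ put $\iota_X=\iota_U+\iota_W$ and
$X^\flat=U\cdot DZ-W\cdot DY$. Moving an odd operator through $e^\xi$ changes it to $e^{-\xi}$,
so (\ref{cliff}) implies
\be\label{LR}
\begin{aligned}
(\iota_X+X^\flat)\,\Phi(a,b)&=-\frac1{4i}\tr\Big(\big[\g(U)a-a\g(W)\big]^\tau e^\xi\,b\,e^\eta\Big),\\
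(\iota_X-X^\flat)\,\Phi(a,b)&=\frac1{4i}\tr\Big(a^\tau e^{-\xi}\big[\g(U)b+b\g(W)\big]e^\eta\Big).
\end{aligned}
\ee
In the first line we also used that only terms with $k+l$ odd contribute to the trace.

Now take $X_\pm=(\dot Z\pm MY,\ \dot Y\mp M^TZ)$. Since $d_0\Phi=0$, the operator $d+H$ acts on
$\Phi$ as $\half(\iota_{X_+}+X_+^\flat)+\half(\iota_{X_-}-X_-^\flat)$. By (\ref{key}), the first
bracket in (\ref{LR}) equals $za'+a'y$ for $X_+$, and the second equals $zb'-b'y$ for $X_-$.
These are the brackets that the pair $v=(Z,-Y)$ produces from $a'$ and $b'$. Writing
$\rho=v^\flat=Z\cdot DZ+Y\cdot DY$, we obtain, for $a,b\in\{s,s'\}$,
\be\label{master}
2(d+H)\,\Phi(a,b)=(\iota_v+\rho)\,\Phi(a',b)+(\iota_v-\rho)\,\Phi(a,b').
\ee
Set $\Theta=\half[\Phi(s',s)+\Phi(s,s')]$ and $\Xi=Q\Phi^{(0)}-\Phi^{(2)}$. The four equations
(\ref{master}) then become
\be\label{chain}
(d+H)\,\Phi^{(j)}=\rho\,\Phi^{(j+1)}+\delta_{j0}\,\iota_v\Theta\qquad(j\ge0),
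\ee
\be\label{aux}
(d+H)\,\Theta=\iota_v\Xi,\qquad (d+H)\,\Xi=Q\,\iota_v\Theta .
\ee

Two further relations will be used:
\be\label{rel}
\Phi^{(2)}_{kl}=Q\,\Phi^{(0)}_{kl}\quad(k\ne l),\qquad
\Phi^{(1)}_{kl}=Q\,\Phi^{(-1)}_{kl}\quad(|k-l|=6).
\ee
For the first, note that $\iota_vH=0$, so that $\{d+H,\iota_v\}=n_Z-n_Y$. Applying $d+H$ to the
first equation in (\ref{aux}) and using the second gives $(n_Z-n_Y)\,\Xi=0$, as claimed. The
second relation holds because $\xi^6$ and $\eta^6$ are proportional to $\g_7$, while
$\tr(s'^\tau\g_7s)=\tr(\chi'\psi-\psi'\chi)=4Q$.

\subsection{Invariant potentials}

Let $\Omega^{(j)}_{kl}$ be the part of $\Phi^{(j)}e^B$ with $n_Z=k$ and $n_Y=l$,
\be
\Omega^{(j)}_{kl}=\sum_{m\ge0}\frac{B^m}{m!}\,\Phi^{(j)}_{k-m,\,l-m}\,.
\ee
It has form degree $k+l+2j+2$, and it is zero if $k$ or $l$ is negative. Equation (\ref{chain})
says that
\be\label{dOm}
d\Omega^{(j)}_{kl}=(Z\cdot DZ)\,\Omega^{(j+1)}_{k-2,l}+(Y\cdot DY)\,\Omega^{(j+1)}_{k,l-2}
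+\delta_{j0}\,\iota_v(\cdots).
\ee
This also holds for $j=-1$ when $|k-l|=6$. Indeed, by (\ref{rel}), multiplying that equation by
$Q$ gives the equation for $j=1$, and $Q$ is not a zero divisor. Using (\ref{cartan}) and
$\iota_Y\iota_Z\iota_v=0$, we find in all of these cases
\be\label{step}
d\,\iota_Y\iota_Z\Omega^{(j)}_{kl}\approx
\iota_Z\big(l\,\Omega^{(j)}_{kl}-\Omega^{(j+1)}_{k,l-2}\big)
-\iota_Y\big(k\,\Omega^{(j)}_{kl}-\Omega^{(j+1)}_{k-2,l}\big).
\ee

This recursion suggests the definition
\be\label{C}
\boxed{\;C_{2n}=\sum_{k,l}\frac{(k-2)!!\,(l-2)!!}{n!!\,(n-2)!!}\;
\iota_Y\iota_Z\,\Omega_{kl}^{(n-(k+l)/2)}\;}
\ee
for $n\ge1$. The sum runs over $k,l\ge1$ with $k\equiv l\equiv n$ mod 2 and $k+l\le2n$, and
$0!!=(-1)!!=1$. The contractions are easily performed, because (\ref{cliff}) gives
\be
\iota_Y\iota_Z\Phi_{k+1,l+1}(a,b)\approx\langle a|b\rangle_{kl}
\equiv\frac{1}{4i\,k!\,l!}\tr\big(a^\tau\xi^k\,zby\,\eta^l\big).
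\ee
For example,
\be\label{examples}
\begin{aligned}
C_2&=\langle s|s\rangle_{00},\qquad\qquad C_4=\half\langle s|s\rangle_{11}+\half BC_2,\\
C_6&=\langle s|s\rangle_{40}+\langle s|s\rangle_{04}
+\tfrac13\big(\langle s|s\rangle_{22}+B\langle s|s\rangle_{11}
+\langle s'|s\rangle_{20}+\langle s'|s\rangle_{02}\big)\\
&\quad+\tfrac16\big((B^2+Q)\,C_2-\langle s'|s'\rangle_{00}\big).
\end{aligned}
\ee
We also define $\cG=\cV-\tilde\cV$, where
\be\label{V}
\cV=\iota_Z\big(4\Phi^{(-1)}_{60}+\Phi^{(0)}_{40}+\half\Phi^{(1)}_{20}\big),\qquad
\tilde\cV=\iota_Y\big(4\Phi^{(-1)}_{06}+\Phi^{(0)}_{04}+\half\Phi^{(1)}_{02}\big).
\ee

Let us now prove (\ref{main}). The part of its left side of degree $2n+1$ is
\be\label{page}
[Fe^B]_{2n+1}=\iota_v\big(\Omega^{(0)}_{nn}+\Omega^{(0)}_{n+2,n-2}+\Omega^{(0)}_{n-2,n+2}
+4\Omega^{(-1)}_{n+4,n-2}+4\Omega^{(-1)}_{n-2,n+4}\big).
\ee
The coefficients $c_{kl}$ in (\ref{C}) satisfy $c_{k,l+2}=l\,c_{kl}$ and
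$c_{k+2,l}=k\,c_{kl}$. When (\ref{step}) is inserted, the $\iota_Z$ terms therefore telescope in
$l$ and the $\iota_Y$ terms telescope in $k$. Only the boundary of the summation region remains:
\be\label{tele}
dC_{2n}\approx\sum_{k+l=2n}c_{kl}\,(l\,\iota_Z-k\,\iota_Y)\,\Omega^{(0)}_{kl}
-\sum_{k=2,4,\dots,2n-2}c_{k2}\big(\iota_Z\Phi^{(n-k/2)}_{k0}-\iota_Y\Phi^{(n-k/2)}_{0k}\big).
\ee
The first sum is restricted as in (\ref{C}). The second is present only for even $n$.

In the first sum only $k-l=0,\pm4$ can contribute. Since $c_{nn}=1/n$, the term $k=l$ is
$\iota_v\Omega^{(0)}_{nn}$. This settles $n=1$. For $n=2$ it gives
$dC_4\approx\iota_v\Omega^{(0)}_{22}-\half\iota_v(\Phi^{(1)}_{20}+\Phi^{(1)}_{02})$, which is
(\ref{page}) minus $\cG$, as required.

For $n\ge3$ we have $c_{n+2,n-2}=1/(n-2)$, so the term $k-l=4$ is
\be\label{edge}
\iota_v\Omega^{(0)}_{n+2,n-2}-\frac4{n-2}\,\iota_Y\Omega^{(0)}_{n+2,n-2}.
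\ee
Now apply (\ref{step}) to $\Omega^{(-1)}_{n+4,n-2}$, which contains no $DY$. The result is
\be
0\approx(n-2)\,\iota_Z\Omega^{(-1)}_{n+4,n-2}+\iota_Y\Omega^{(0)}_{n+2,n-2}.
\ee
Thus (\ref{edge}) equals $\iota_v(\Omega^{(0)}_{n+2,n-2}+4\Omega^{(-1)}_{n+4,n-2})$. The term
$k-l=-4$ works in the same way, so the first sum in (\ref{tele}) is exactly (\ref{page}). This
settles all odd $n$.

For even $n\ge4$ the second sum has the three terms $k=2,4,6$, with $(k-2)!!=1,2,8$. By
(\ref{rel}) they add up to $2Q^{n/2-1}\cG/(n!!\,(n-2)!!)$. Setting $n=2m+2$ gives the
coefficient in (\ref{main}), and the proof is complete.

The same relations show that $\cG$ is closed. For each of the three terms in $\cV$,
eq.~(\ref{dOm}) gives $d\,\iota_Z\Phi^{(j)}_{k0}\approx k\,\Phi^{(j)}_{k0}-\Phi^{(j+1)}_{k-2,0}$.
Since $\xi^6\approx0$, it follows that $d\cV\approx-\half\Phi^{(2)}_{00}$. The result for
$d\tilde\cV$ is identical, so $d\cG\approx0$. In particular, (\ref{main}) implies the Bianchi
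identity $dF+HF=0$. From here on the constraints on $Z$ and $Y$ are always imposed.

\subsection{The noninvariant four-form}

It remains to integrate $\cG$. Let ${\bf R}=\diag(R,-R^T)$. The definitions give
$ss^\tau=\g_7{\bf R}+\frac14r$, and $ss'^\tau-s's^\tau=2\g_7{\bf R}^2$ up to a multiple of
$\g_7$. The same formulas hold for $s^\tau s$ and $s'^\tau s-s^\tau s'$ with $R\to\tilde R$.
Therefore
\be\label{chern}
\cG=\cV(Z,K)-\cV(Y,\tilde K),\qquad
\cV(Z,K)=\frac1{4i}\tr\g_7\Big(\tfrac1{60}z\xi^5+\tfrac16{\bf R}\,z\xi^3+\half{\bf R}^2z\xi\Big).
\ee
Up to normalization, $\cV$ is Chern's transgression form for a five-sphere bundle \cite{Chern}.
As a check, one can express it through the vielbein $\half z\xi$. Its coefficients then have the
ratios $\frac{16}{15}:\frac83:2$ found in eq.~(4.21) of \cite{HK}, allowing for the opposite
sign of the curvature there.

A direct integration is hindered by the square roots in $K$ and $\tilde K$. They can be removed
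by passing to complex variables of the type used in \cite{RS}. Since $\theta$ is odd,
$\det f\,\det\tilde f=1$. Hence
\be
g=(\det f)^{-1/4}f,\qquad \tilde g=(\det f)^{-1/4}\tilde f^{-1}
\ee
define a local $SL(4,\mathbb C)\times SL(4,\mathbb C)$ transformation, which leaves all
singlets unchanged. With $\vartheta=\theta^\dagger f^{-2}$, it maps $Z,Y,K,\tilde K,\psi,\chi$ to
\be\label{chiral}
\begin{gathered}
\hat Z=gZg^T,\qquad \hat Y=\tilde gY\tilde g^T,\qquad
\omega=-i[d\theta\,\vartheta]_0,\qquad \tilde\omega=i[\vartheta\,d\theta]_0,\\
\hat\psi=\zeta\,d\theta,\qquad \hat\chi=-\zeta\,(d\vartheta+i\vartheta\,d\theta\,\vartheta).
\end{gathered}
\ee
Substitution shows that these expressions satisfy (\ref{MC}) for arbitrary independent odd
matrices $\theta$ and $\vartheta$.

Our proof that $d\cG=0$ used only (\ref{MC}) and the constraints. It therefore remains valid if
$\vartheta$ is replaced by $t\vartheta$ at fixed $\hat Z,\hat Y,\theta$, with $t$ an additional
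coordinate. This replacement multiplies both connections by $t$. Writing
$\cG=\cG_t+dt\,\cG'_t$ on the enlarged space, we get $\partial_t\cG_t=d\cG'_t$. Here $\cG_1$ is
the form to be integrated, and $\cG_0=dc(\hat Z)+d\tilde c(\hat Y)$.

Put $\hat z=\g(\hat Z)$, $w=\diag(\omega,-\omega^T)$, and $u=[w,\hat z]$. Then
$\xi=d\hat z+tu$ and ${\bf R}=dt\,w+t\,dw+t^2w^2$, so $\cG'_t$ is a cubic polynomial in $t$.
Each of $w,dw,w^2$ is a bivector, and the trace with $\g_7$ keeps only the totally antisymmetric
product of six gamma matrices. The integral of the sphere part from $t=0$ to $t=1$ is thus
\be\label{beta}
\begin{aligned}
\beta(\hat Z,\omega)=\frac1{4i}\tr\g_7\,w\Big[&\tfrac16\hat z\big((d\hat z)^3
+\tfrac32(d\hat z)^2u+d\hat z\,u^2+\tfrac14u^3\big)\\
&+dw\,\hat z\big(\half d\hat z+\tfrac13u\big)+w^2\hat z\big(\tfrac13d\hat z+\tfrac14u\big)\Big].
\end{aligned}
\ee
This has the familiar form of a gauged WZ term \cite{HS}. Since $\cG$ is real, we conclude that
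$\cG=d\cC_4$, with
\be\label{C4}
\boxed{\;\cC_4={\rm Re}\big[\,c(\hat Z)+\tilde c(\hat Y)+\beta(\hat Z,\omega)
-\beta(\hat Y,\tilde\omega)\big]\;}
\ee
The matrices $\hat Z$ and $\hat Y$ differ from $Z$ and $Y$ by nilpotent terms. So $\cC_4$ is
defined wherever the bosonic potentials (\ref{cbos}) are.

\section{The D-brane world-volume theories}

Let $\cF=dA+B$. Because $B$ is invariant, the gauge field $A$ is inert under $PSU(2,2|4)$. The
D$p$-brane action is
\be\label{action}
S_p=-T_p\int\Big(\sqrt{-\det(G+\cF)}\;d^{p+1}\sigma+L_p\Big),
\ee
where $T_p$ is the tension in units of the radius, and
\be\label{WZ}
\begin{aligned}
L_1&=C_2,\\
L_3&=[Ce^{dA}]_4+\cC_4,\\
L_5&=[Ce^{dA}]_6+A\,\cG,\\
L_7&=[Ce^{dA}]_8+\half A\,dA\,\cG+\tfrac18Q\,\cC_4,\\
L_9&=[Ce^{dA}]_{10}+A\big(\tfrac16\,dA\,dA+\tfrac18Q\big)\cG .
\end{aligned}
\ee
Equation (\ref{main}) gives $dL_p=[Fe^{\cF}]_{p+2}$ in each case. The only ingredient that is
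not manifestly invariant is $\cC_4$, and its variation is closed. Thus the Lagrangian is exactly
invariant for $p=1,5,9$, and it changes locally by a total derivative for $p=3,7$.

For $p=1$, the standard elimination of $A$ at fixed electric flux $q$ gives the Lagrangian
$\sqrt{1+q^2}\,\sqrt{-G}\,d^2\sigma+C_2+qB$. The combination
$B+iC_2=\half\tr(\bar Z\psi Y\psi^T)$ acquires a factor $e^{2i\alpha}$ under
$\theta\to e^{i\alpha}\theta$, while $G$ is unchanged. After such a rotation we recover the
integrable string action of \cite{S20}, with a rescaled tension.

\subsection{Kappa symmetry}

We first translate to ten-dimensional spinors. For a tangent vector $X=(U,W)$, meaning
$U\cdot Z=W\cdot Y=0$, and for block-diagonal $a,b$, define
\be
\Gamma(X)\,a=\big[\g(U)a-a\g(W)\big]y,\qquad \Gamma_{11}a=zay,\qquad
\bar a\,b=-\tfrac14\tr(a^\tau\g_7b).
\ee
Then $\Gamma(X)^2=U\cdot U-W\cdot W$, and $\Gamma_{11}$ anticommutes with $\Gamma(X)$. The form
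$\bar ab$ is antisymmetric and pairs opposite chiralities, while $\bar a\,\Gamma(X)b$ is
symmetric. Multiplication by $i\g_7$ preserves $\bar ab$ and reverses chirality. All three
operators preserve the reality condition $\chi=i\psi^\dagger$. We can therefore write
$s=\eps_1+i\g_7\eps_2$, where $\eps_1$ and $\eps_2$ are Majorana--Weyl one-forms with
$z\eps_I=\eps_Iy$.

The relation $\g(\dot Z)=[{\bf R},z]$, its analog for $Y$, and the definition of $M$ give
\be
U\cdot\dot Z-W\cdot\dot Y=\bar s\,\big[\g(U)zs-s\g(W)y\big],\qquad
\iota_XH=\bar s\,\big[\g(U)sy+zs\g(W)\big].
\ee
Both operators in brackets reduce to $\Gamma(X)$ on spinors of positive chirality. The first
commutes with $i\g_7$, and the second anticommutes with it. With $E=\Gamma(DZ,DY)$, this yields
\be\label{con1}
U\cdot\dot Z-W\cdot\dot Y=\bar\eps_1\Gamma(X)\eps_1+\bar\eps_2\Gamma(X)\eps_2,\qquad
H=\bar\eps_1E\eps_1-\bar\eps_2E\eps_2 .
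\ee
The term of $e^E\eps$ with $k$ factors of $DZ$ and $l$ of $DY$ is
$(-1)^{kl}\xi^k\eps\,y^{k+l}\eta^l/(k!\,l!)$. Hence $\sinh E\,\eps_2$ is the odd part of
$e^\xi z\eps_2e^\eta$. We now use the second line of (\ref{LR}) with $X=v$, where
$zs-sy=2iz\g_7\eps_2$. This gives
\be\label{con2}
F=2\,\bar\eps_1\sinh E\;\eps_2+4\,\iota_v\Phi^{(-1)} .
\ee
Equations (\ref{con1}) and (\ref{con2}) have the form of the type IIB superspace constraints.
We repeat the standard argument \cite{APS,Ced,BT} in order to confirm the normalizations.

A kappa transformation is generated by a vector field with $\iota_\kappa DZ=\iota_\kappa DY=0$
and $\iota_\kappa\eps_I=\kappa_I$, together with $\delta A=-\iota_\kappa B$. On the world volume,
write $E=\Gamma_\alpha d\sigma^\alpha$ and $\eps_I=\eps_{I\alpha}d\sigma^\alpha$. Let
$N=G+\cF$, with inverse $N^{\alpha\beta}$, and let $\cL=\sqrt{-\det N}$. By (\ref{con1}),
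\be
\delta N_{\alpha\beta}=4\bar\kappa_1\Gamma_\beta\eps_{1\alpha}+4\bar\kappa_2\Gamma_\alpha\eps_{2\beta}.
\ee
Define matrices $\Pi$ and $V^\alpha$ by
\be
[e^{E+\cF}]_{p+1}=\cL\,\Pi\,d^{p+1}\sigma,\qquad
[d\sigma^\alpha e^{E+\cF}]_{p+1}=V^\alpha d^{p+1}\sigma,
\ee
and let a superscript ${\rm r}$ denote reversal of the order of gamma matrices. The last term in
(\ref{con2}) contains only $DZ$ and $DY$. So, up to a total derivative,
\be
\delta L_p=[\iota_\kappa F\,e^{\cF}]_{p+1}
=2\big(\bar\kappa_1V^\alpha\eps_{2\alpha}+\bar\kappa_2V^{\alpha\,{\rm r}}\eps_{1\alpha}\big)d^{p+1}\sigma .
\ee
The identities (\ref{cliff}) also hold for $E$, and the contraction of a world-volume form has no
component of degree $p+1$. These two facts give
$\cL\,\Gamma_\beta\Pi=N_{\alpha\beta}V^\alpha$ and
$\cL\,\Pi\Gamma_\beta=-N_{\beta\alpha}V^\alpha$. The total variation of the integrand of
(\ref{action}) is therefore
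\be\label{var}
2\cL\Big[N^{\beta\alpha}(\bar\kappa_1+\bar\kappa_2\Pi^{\rm r})\Gamma_\beta\eps_{1\alpha}
+N^{\alpha\beta}(\bar\kappa_2-\bar\kappa_1\Pi)\Gamma_\beta\eps_{2\alpha}\Big].
\ee

For generic $G$ and $\cF$ there is a complex basis in which $G=1$ and $\cF$ is block diagonal,
with entries $\phi_j$. In this basis $\cL\,\Pi=\prod_j(\phi_j+\Gamma_{2j-1}\Gamma_{2j})$, so
$\cL^2\,\Pi^{\rm r}\Pi=\prod_j(1+\phi_j^2)=\det N$. This polynomial identity then holds in
general, and it says that $\Pi^{\rm r}\Pi=-1$. It follows that (\ref{var}) vanishes for
$\kappa_1=-\Pi\kappa_2$ with $\kappa_2(\sigma)$ arbitrary. Each action (\ref{action}) thus has
16 local fermionic symmetries.

\subsection{Limits on manifest symmetry}

Finally, we show that the noninvariant terms in $L_3$ and $L_7$ cannot be avoided. By an
invariant WZ form we mean a polynomial in $A$ and $dA$, with invariant superspace forms as
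coefficients, whose exterior derivative is $[Fe^\cF]_{p+2}$. Suppose one existed for $p=3$ or
$p=7$. Setting $A=0$ and using (\ref{main}), we would have $\cG=d\Lambda$ or $Q\,\cG=d\Lambda$
for an invariant form $\Lambda$.

The forms $\psi,\chi,DZ,DY$ span the cotangent space, and supersymmetry acts transitively on
$\theta$. When $\Lambda$ is expanded in them, its coefficients therefore depend only on $Z$ and
$Y$. In other words, $\Lambda$ is a polynomial in $\psi,\chi$ with values in the ordinary forms
on $AdS_5\times S^5$, and $d$ acts on it by (\ref{d}). The supposed equation is a polynomial
identity in the 32 independent variables $\psi,\chi$. We may evaluate it on any complex
matrices, and we choose
\be\label{point}
\psi=I,\qquad\chi=0 .
\ee
At this point $R=\tilde R=0$, so $d$ is the ordinary exterior derivative. Moreover, $Q=1$ and
$\cG=4\vol(S^5)+4\vol(AdS_5)$. The integral of this form over $S^5$ is $4\pi^3$, so it is not
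exact. This is a contradiction.

The conclusion is unaffected if $B$ is shifted by a multiple of the closed invariant two-form
$r$, because $r$ vanishes at (\ref{point}). Applied to the coefficient of $(dA)^{(p-3)/2}$, the
same argument shows that an invariant WZ form for $p=5$ or $9$ must contain an undifferentiated
$A$. This is consistent with \cite{SY}, where the WZ terms with $p>1$ are nontrivial in a complex
that contains $\cF$ but not $A$.

\section{Conclusion}

The explicit formulation of the $AdS_5\times S^5$ superstring extends to all five type IIB
D$p$-branes with $1\le p\le9$. Equations (\ref{C}), (\ref{C4}), and (\ref{WZ}) give their WZ
terms to all orders in the 32 Grassmann coordinates, and $p=1,5,9$ are exactly the cases in which
these terms can be made manifestly invariant. For $p=3$ this supplies the action sought in
\cite{S15}. Our results concern the classical action of a single probe brane, without
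derivative corrections, and we make no claim of integrability for $p>1$.

\end{document}
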